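\documentclass[onecolumn,preprintnumbers]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the tangential Casimir force between misaligned plates: Exact edge and overlap corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tangential Casimir force between parallel but misaligned plates without the ideal-boundary approximation. For a thin perfect conductor of any width $L$, inserted deeply between two large plates or above one, we derive an exact expression for the force. The edge term is obtained in closed form, and the remainder is smaller than $0.04\,\hbar c/L^2$ for every width and separation. For a single large plate the edge coefficient is $6.706\times10^{-4}$, which replaces the fitted value $9.2\times10^{-4}$ in the literature. We then solve the problem of wide plates at any overlap $b$. The force per unit width approaches its ideal value from below as $\zeta(3)\hbar c/(8\pi b^3)$, about nine times the one-reflection estimate. Finally, we show that for dielectrics and conductors of any cross section the force is attractive and never decreases with the overlap, so that the ideal-boundary formula is the least upper bound of the force on wide plates. The results are extended to finite temperature.
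\end{abstract}

\maketitle

\section{Introduction}

The zero-point energy of the radiation field depends on the positions of the bodies that confine it~\cite{Casimir}. When parallel plates overlap only in part, it depends on the overlap, and the plates feel a force along their surfaces. Zhang~\cite{Zhang} calculated this force by assigning to each overlapping region the energy density of infinite plates. In this ideal-boundary approximation, a conducting plate of width $L$ midway between two plates a distance $d$ apart, and the same plate at a distance $d/2$ from a single plate, feel the forces
\begin{equation}
F_T^{\rm id}=\frac{\pi^2\hbar c}{48d^3}L,\qquad F_T'^{\,\rm id}=\frac{\pi^2\hbar c}{90d^3}L .
\label{ideal}
\end{equation}
The relative error was estimated to be about $2d/L$, and small overlaps were left to numerical methods. The same approximation was applied to dielectrics and to finite temperature, and later to magnetic media and torques~\cite{Zhang2}.

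The corrections to Eq.~(\ref{ideal}) come from diffraction at the edges. For a scalar field they have been studied at weak coupling~\cite{Wagner}, by worldline numerics~\cite{Gies}, and by a diffractive expansion~\cite{Kabat}. For the electromagnetic field, the energy per unit length of an edge at a distance $a$ from a plane was estimated as $0.0009\,\hbar c/a^2$ in Ref.~\cite{Graham}. A fit to numerical data for a strip gave the coefficient $0.00092$, together with an edge--edge term proportional to $1/(La)$~\cite{Blose}. The force between two overlapping half-planes was computed numerically, and analytically for one reflection, in Ref.~\cite{Maghrebi}. To our knowledge, neither the edge energy nor the approach to Eq.~(\ref{ideal}) at large overlap has been found exactly.

In this paper we obtain both, to all orders in the reflections. Our tool is Wiener--Hopf factorization, which is classical in the theory of open waveguides~\cite{Noble}. Section~II treats a plate of any width at deep insertion, and Sec.~III treats wide plates at any overlap. Section~IV gives inequalities that hold when the width and the overlap are both finite, also for dielectrics, and then includes the temperature. The longer derivations are in the appendices.

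Throughout, ``energy'' means the interaction energy between the moving plate and the fixed plates. The plates in Secs.~II and III are perfect conductors of zero thickness. We set $\hbar=c=k_B=1$. All decimal values of our own are evaluations of closed expressions.

\section{The tangential forces on plates of finite width}

Consider a plate C in the plane $z=0$, occupying $0<y<L$, which is pushed along $x$ between plates A and B at $z=a$ and $z=-a'$. The outer plates are unbounded in $y$, and $d=a+a'$. The two systems of Eq.~(\ref{ideal}) have $a=d/2$ with $a'=a$ and with $a'=\infty$; in the latter case every term containing $a'$ or $a+a'$ is understood as its limit. At deep insertion the force is $F_T=-\mathcal E$, where $\mathcal E$ is the energy per unit length of the infinitely long system (see Sec.~IV\,A).

This system is invariant along $x$, so the field splits into a Dirichlet scalar ($\nu=-1$) and a Neumann scalar ($\nu=+1$). The imaginary frequency $\xi$ and the wavenumber $k_x$ enter only through $p=(\xi^2+k_x^2)^{1/2}$. Take a sheet of charges ($\nu=-1$) or dipoles ($\nu=+1$) at $z=0$, with wavenumber $k$ along $y$. The field or normal derivative that it produces at $z=0$ is, up to a sign, $q^\nu\sigma/2$ times the source, where $q=(k^2+p^2)^{1/2}$ and
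\begin{equation}
\sigma=\frac{2}{\coth qa+\coth qa'}=\frac{(1-e^{-2qa})(1-e^{-2qa'})}{1-e^{-2qd}} .
\label{sigma}
\end{equation}
Without A and B one has $\sigma=1$. The standard determinant formula for the Casimir energy~\cite{Li,Kenneth} therefore reads
\begin{equation}
\mathcal E=\frac1{4\pi}\int_0^\infty dp\,p\sum_{\nu=\pm1}\ln D_\nu,\qquad D_\nu=\det\left[W_L(q^\nu\sigma)\,W_L(q^\nu)^{-1}\right],
\label{energy}
\end{equation}
where $W_L(w)$ is the convolution with symbol $w(k)$, restricted to $0<y<L$.

We write $\sigma=\sigma_+\sigma_-$ and $q=q_+q_-$, with
\begin{equation}
s(y)=\int\frac{dk}{2\pi}e^{-iky}\ln\sigma,\qquad \sigma_\pm(k)=\exp\int_0^\infty dy\,s(y)e^{\pm iky},\qquad q_\pm=(p\mp ik)^{1/2}.
\label{factors}
\end{equation}
Let $H_\nu$ be the operator on $L^2(0,\infty)$ with kernel $h(y+y'+L)$, where
\begin{equation}
h(y)=\int\frac{dk}{2\pi}e^{iky}\,\frac{q_+^\nu\sigma_+}{q_-^\nu\sigma_-},
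\label{h}
\end{equation}
and let $H_{0\nu}$ be the same operator for $\sigma=1$. In Appendix~\ref{appStrip} we prove that for all $p,L>0$
\begin{equation}
\ln D_\nu=Ls(0)+\int_0^\infty dy\,y\,s(y)^2-\nu\ln\sigma_+(ip)+\ln\det(1-H_\nu^2)-\ln\det(1-H_{0\nu}^2).
\label{identity}
\end{equation}
The first two terms have the Kac--Akhiezer form~\cite{Kac}, and the determinants are remainders of the Borodin--Okounkov type~\cite{Basor}. Those results concern symbols that tend to a constant at large $k$. Ours behave as $|k|^{\pm1}$, which is the origin of the third and last terms.

The third term cancels between the two polarizations, and we obtain
\begin{equation}
F_T=\frac{\pi^2}{720}\left(\frac1{a^3}+\frac1{a'^3}-\frac1{d^3}\right)L-2\beta+R(L)-\frac{c_0}{L^2},
\label{force}
\end{equation}
where
\begin{equation}
\beta=\frac1{4\pi}\int_0^\infty dp\,p\int_0^\infty dy\,y\,s^2,\qquad R(L)=-\frac1{4\pi}\int_0^\infty dp\,p\sum_\nu\ln\det(1-H_\nu^2).
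\label{betaR}
\end{equation}
The term $c_0/L^2$ is $R(L)$ with $H_{0\nu}$ in place of $H_\nu$. Since $H_{0\nu}$ depends only on $pL$, $c_0$ is a pure number.

The first term in Eq.~(\ref{force}) is the ideal-boundary force. The second is due to the two side edges, and it always weakens the force. For the last two we show in Appendix~\ref{appEst} that, for all $a$, $a'$ and $L$,
\begin{equation}
0<L^2R(L)\le\frac{\zeta(3)}{16\pi}+\frac{\zeta(5/2)}{32\pi}<0.04,\qquad 0<c_0\le\frac{\zeta(5/2)}{32\pi}<0.014 .
\label{bounds}
\end{equation}
The first two terms of Eq.~(\ref{force}) thus give the force with an error below $0.04/L^2$.

Now let us calculate $\beta$. Let $S(r)$ be the three-dimensional Fourier transform of $\ln\sigma(q)$. Parseval's formula in the two directions of $p$ gives $\beta=\frac12\int_{y>0}d^3r\,y\,S^2$. The transform of $e^{-qg}$ is $g/[\pi^2(r^2+g^2)^2]$, so that
\begin{equation}
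\beta=\frac\pi2\int_0^\infty dr\,r^3S(r)^2,\qquad S=-\frac{2}{\pi^2}\sum_{n=1}^\infty\left[\frac{a}{(r^2+4n^2a^2)^2}+\frac{a'}{(r^2+4n^2a'^2)^2}-\frac{d}{(r^2+4n^2d^2)^2}\right].
\label{betaS}
\end{equation}
This holds for any position of plate C. For the two systems of Eq.~(\ref{ideal}) it becomes
\begin{equation}
\beta\big|_{a'=a}=\frac1{\pi^3d^2}\sum_{m,n\ \rm odd}U(m,n),\qquad \beta\big|_{a'=\infty}=\frac1{16\pi^3a^2}\sum_{m,n\ge1}U(m,n),
\label{betaU}
\end{equation}
where $m,n>0$ and
\begin{equation}
U(m,n)=\int_0^\infty\frac{2r^3dr}{(r^2+m^2)^2(r^2+n^2)^2}=\frac{2(m^2+n^2)\ln(m/n)}{(m^2-n^2)^3}-\frac{2}{(m^2-n^2)^2},\qquad U(n,n)=\frac1{6n^4}.
\label{U}
\end{equation}
The sums are done in Appendix~\ref{appSums}. With
\begin{equation}
Z=\frac{\zeta'(4)}{\zeta(4)}-\frac{\zeta'(2)}{\zeta(2)}=0.506291\ldots,
\end{equation}
the results are
\begin{align}
\beta\big|_{a'=a}&=\frac{\pi}{192d^2}\left(Z+\frac1{12}-\frac{4}{15}\ln2\right)=\frac{6.6233\times10^{-3}}{d^2},\label{beta3}\\
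\beta\big|_{a'=\infty}&=\frac{\pi}{576a^2}\left(Z-\frac{23}{60}\right)=\frac{6.7063\times10^{-4}}{a^2}.\label{beta2}
\end{align}

At large $L$, the function $R(L)$ is controlled by the transverse electromagnetic (TEM) mode, which runs between the two edges with no cutoff. Long-range forces from TEM modes are known in closed cavities~\cite{Alvarez}; here the mode is reflected by open ends. Define
\begin{equation}
\ln\rho(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}d\vartheta\,\ln\frac{1-e^{-x\sec\vartheta}}{x\sec\vartheta},\qquad \eta(p)=\frac{\rho(2pa)\,\rho(2pa')}{\rho(2pd)},
\label{rho}
\end{equation}
so that $\eta=\rho(2pa)$ for $a'=\infty$. The TEM contribution to $R$ is $-\frac1{4\pi}\int dp\,p\ln(1-\eta^2e^{-2pL})$. Appendix~\ref{appEst} evaluates it and bounds the other modes. For the three-plate system with C in the middle we find
\begin{equation}
F_T=\frac{\pi^2L}{48d^3}-\frac{\pi}{96d^2}\left(Z+\frac1{12}-\frac4{15}\ln2\right)+\frac{\zeta(3)}{16\pi\left(L+\frac{2\ln2}{\pi}d\right)^2}-\frac{c_0}{L^2}+O\!\left(\frac{d^3}{L^5}\right).
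\label{F3}
\end{equation}

Hence $F_T=F_T^{\rm id}(1-0.06442\,d/L)$, with a relative error below $0.2(d/L)^3$. The edge correction is about thirty times smaller than the estimate of Ref.~\cite{Zhang}. For the setting used there, $d=0.3~\mu$m and $L=2$~cm, it is $-9.7\times10^{-7}$ of the force. For a narrow plate with $L=10d$ it is $-0.64\%$, and the remainder is below $0.02\%$.

For two plates separated by $d/2$, we find instead
\begin{equation}
F_T'=\frac{\pi^2L}{90d^3}-\frac{\pi}{72d^2}\left(Z-\frac{23}{60}\right)+\frac{\zeta(3)}{16\pi L^2}\left(1-\frac{2d}{\pi L}\ln\frac Ld\right)-\frac{c_0}{L^2}+O\!\left(\frac d{L^3}\right),
\label{F2}
\end{equation}
so that $F_T'\simeq F_T'^{\,\rm id}(1-0.04892\,d/L)$. The edges therefore strengthen the nonadditivity noticed in Ref.~\cite{Zhang}:
\begin{equation}
\frac{2F_T'}{F_T}=\frac{16}{15}\left[1+0.0155\,\frac dL+O\!\left(\frac{d^2}{L^2}\right)\right].
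\end{equation}

A remark is needed here, because Eq.~(\ref{beta2}) disagrees with the value $0.00092$ of Ref.~\cite{Blose}. The fit in that work contains a term proportional to $1/(La)$, which Eq.~(\ref{bounds}) excludes at large $L$, and it lacks the logarithm in Eq.~(\ref{F2}). This is the likely source of the difference, although we have not refitted the data. The estimate of Ref.~\cite{Graham} is an extrapolation in a tilt angle which, as its authors note, assumes that there are no logarithms.

Two independent comparisons are available. First, the two-reflection energy of a half-plane tilted by $\theta$ from the normal~\cite{Maghrebi} is
\[
-\frac{\sec\theta}{16\pi^2a^2}-\frac{1}{256\pi^3a^2}\left[\frac43+\csc^3\theta\sec\theta\,(2\theta-\sin2\theta)\right].
\]
Its finite part at $\theta\to\pi/2$ is $1/(96\pi^3a^2)$, which is exactly the term $m=n=1$ in Eq.~(\ref{betaU}). Second, keeping the third term of Eq.~(\ref{identity}) gives the scalar edge energies $\beta/2+\nu\zeta(3)/(128\pi a^2)$. These are $-0.002654/a^2$ for Dirichlet and $+0.003325/a^2$ for Neumann conditions. The worldline value of the former is $-0.002615(10)/a^2$~\cite{Gies}, which agrees to $1.5\%$, though not within its quoted error. Reference~\cite{Graham} estimated the coefficients as $-0.0025$ and $0.0034$. The electromagnetic value is their sum, so small errors in them are strongly magnified.

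\section{The tangential forces at finite overlap}

We next consider plates whose width $L$ is much larger than all other lengths, and we allow any overlap $b$, positive or negative. Plate C occupies $x<b$. There are $N=1$ or $N=2$ outer plates, each at a distance $a$ from C and occupying $x>0$. The system is now invariant along $y$, so $p=(\xi^2+k_y^2)^{1/2}$, and $k$ is the wavenumber along $x$.

Let $f$ be the source on C and $g$ the source on the outer plates. For $N=2$ only the symmetric combination on A and B couples to C, and $g$ denotes that combination. With $\hat f(k)=\int dx\,e^{ikx}f(x)$, the quadratic form of the sources is
\begin{equation}
\int\frac{dk}{2\pi}\frac{q^\nu}{2}\left[|\hat f|^2+2\mu\,{\rm Re}\big(\hat f^*\hat g\big)+m|\hat g|^2\right],\qquad \mu=\sqrt N e^{-qa},\quad m=1+(N-1)e^{-2qa}.
\end{equation}
Notice that $1-\mu^2/m$ is the function $\sigma$ of Eq.~(\ref{sigma}), with $a'=\infty$ for $N=1$ and $a'=a$ for $N=2$.

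We factorize $m=m_+m_-$ as in Eq.~(\ref{factors}). The new variables $e^{-ikb}q_-^\nu\hat f$ and $q_+^\nu m_+\hat g$ are the transforms of arbitrary square-integrable functions on the negative and positive half-lines. In these variables the diagonal blocks are the identity, and the energy is
\begin{equation}
E(b)=\frac L{4\pi}\int_0^\infty dp\,p\sum_\nu\ln\det(1-V_b^2).
\label{Eb}
\end{equation}
Here $V_b$ acts on $L^2(0,\infty)$ with the real kernel $v(x+x'-b)$, and
\begin{equation}
v(x)=\int\frac{dk}{2\pi}e^{ikx}r(k),\qquad r=\frac{\mu\,q_-^\nu}{m_+q_+^\nu},\qquad |r|^2=1-\sigma .
\end{equation}

Expanding Eq.~(\ref{Eb}) in powers of $V_b^2$ gives the reflection series, and its first term for $N=1$ is the approximation of Ref.~\cite{Maghrebi}. At large overlap every term grows with $b$, and the series must be resummed. To this end let $\tilde V_b$ have the kernel $\tilde v(x+x'+b)$, where
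\begin{equation}
\tilde v(x)=\int\frac{dk}{2\pi}e^{ikx}\tilde r(k),\qquad \tilde r=r^*\frac{\sigma_+}{\sigma_-}=\frac{\sqrt N\,(p-ik)^\nu\,m_+\sigma_+^2}{2q^\nu\sinh qa}.
\label{rtilde}
\end{equation}
The pair $r,\tilde r$ plays the role of the left and right reflection coefficients in one-dimensional inverse scattering. In Appendix~\ref{appOverlap} we prove that for every real $b$
\begin{equation}
\partial_b\ln\det(1-V_b^2)=s(0)+\partial_b\ln\det(1-\tilde V_b^2).
\label{dual}
\end{equation}
The term $s(0)$ gives the ideal-boundary force for the system in question. The exact force is therefore
\begin{equation}
F_T(b)=F_T^{\rm id}-\frac L{4\pi}\int_0^\infty dp\,p\sum_\nu\partial_b\ln\det(1-\tilde V_b^2).
\label{Fb}
\end{equation}

The advantage of this form is that $q^\nu\sinh qa$ is even in $q$, so $\tilde r$ has only poles in the upper half-plane. They lie at $k=i\kappa_n$, with $\kappa_n=(p^2+n^2\pi^2/a^2)^{1/2}$, and they are the waveguide modes of the overlapping region. For $x>0$,
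\begin{equation}
\tilde v(x)=\nu\sqrt N\,{\sum_{n\ge0}}'(-1)^n\frac{\kappa_n+\nu p}{2a\kappa_n}\,m_+(i\kappa_n)\,\sigma_+(i\kappa_n)^2\,e^{-\kappa_nx},
\label{modes}
\end{equation}
where the prime gives the $n=0$ term half weight. That term is the TEM mode, and it is present only for $\nu=+1$. The other modes are exponentially small (Appendix~\ref{appEst}), and for $b\ge2a$
\begin{equation}
\frac{F_T^{\rm id}-F_T(b)}{L}=\frac1{2\pi}\int_0^\infty\frac{p^2\,dp}{e^{2pb}/[\eta(p)\rho(2pa)]-1}+O\!\left(a^{-3}e^{-\pi b/a}\right).
\label{TEM}
\end{equation}
At large overlap this becomes
\begin{equation}
\frac{F_T^{\rm id}-F_T(b)}{L}=\frac{\zeta(3)}{8\pi b^3}\left[1-\frac{3(3-N)a}{\pi b}\ln\frac ba+O\!\left(\frac ab\right)\right].
\label{tail}
\end{equation}

Thus the force does depend on the overlap, through a power law whose leading coefficient is independent of the separation and of $N$. For three plates the relative deficit is $0.233(d/b)^3$ at large $b$. For two plates, the one-reflection energy of Ref.~\cite{Maghrebi} gives $1/(6\pi^3b^3)$ in place of Eq.~(\ref{tail}). The exact coefficient is larger by the factor $3\pi^2\zeta(3)/4\simeq8.9$.

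\section{The tangential forces in dielectrics}

For thick or imperfectly reflecting plates the polarizations mix at the edges, and the solutions above do not apply. However, the sign of the overlap correction can still be determined.

\subsection{A bound from the zero-point energy}

Consider bodies in vacuum, each of which is a perfect conductor or a local nonmagnetic medium with $\epsilon(i\xi)>1$. At a frequency $\xi>0$, the polarizations $\bm P$ carried by the bodies have the positive scalar product
\begin{equation}
\left\langle\bm P,\left[\frac1{\epsilon-1}+\xi^2(\nabla\times\nabla\times{}+\xi^2)^{-1}\right]\bm P'\right\rangle ,
\end{equation}
where the first term is absent for a perfect conductor. Choose finitely many independent polarizations in each body, and let $\Gamma$ be the matrix of their scalar products. The energy of two separated bodies $X$ and $Y$ is~\cite{Kenneth,Reid}
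\begin{equation}
E(X,Y)=\int_0^\infty\frac{d\xi}{2\pi}\,\lim\,\ln\frac{\det\Gamma_{X\cup Y}}{\det\Gamma_X\det\Gamma_Y},
\label{general}
\end{equation}
where the limit is taken as the bases become complete. We assume that this energy is finite.

Any positive definite matrix obeys the Hadamard--Fischer inequality $\det\Gamma_{I\cup J}\det\Gamma_{I\cap J}\le\det\Gamma_I\det\Gamma_J$ for its principal submatrices~\cite{Horn}. Let $X\subset X'$ and $Y\subset Y'$, with $X'$ separated from $Y'$. Choose nested bases and take $I=X'\cup Y$ and $J=X\cup Y'$. The single-body determinants cancel, and the inequality passes to the limit and to the frequency integral:
\begin{equation}
E(X',Y')+E(X,Y)\le E(X',Y)+E(X,Y').
\label{submod}
\end{equation}
Taking $X$ to be empty shows also that $E(X',Y')\le E(X',Y)$.

Now let $X$ be the set of fixed plates and $Y$ the moving plate. Suppose that their cross sections in the $(y,z)$ plane are separated and that the materials do not depend on $x$. Suppose also that a line parallel to $x$ which meets $X$ does so in a half-line extending to $+\infty$, and likewise for $Y$ with $-\infty$. Apart from this, the widths, thicknesses and front edges are arbitrary.

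Take $Y'$ to be $Y$ moved forward by $\delta>0$, and $X'$ to be $X$ moved backward by $\delta'>0$. Then $Y\subset Y'$ and $X\subset X'$. Since the energy depends only on the relative displacement $b$, we have
\begin{equation}
E(b+\delta+\delta')-E(b+\delta')\le E(b+\delta)-E(b)\le0 .
\end{equation}
So $E(b)$ is nonincreasing and concave. The force is attractive and never decreases with the overlap, and
\begin{equation}
0\le F_T(b)\le\lim_{b\to\infty}F_T(b)=-\lim_{b\to\infty}\frac{E(b)}b=-\mathcal E .
\label{monotone}
\end{equation}
The last equality is the usual thermodynamic limit, which we take as given; for wide perfect conductors Eq.~(\ref{tail}) confirms it directly. Concavity shows that the force itself converges, and not only its average over $b$. This way of combining a subadditivity inequality with translations is borrowed from the theory of entropy~\cite{Casini}. Strong subadditivity has also been discussed recently for holographic Casimir energies~\cite{Holo}.

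Equation~(\ref{monotone}) has two consequences. First, the force in Eq.~(\ref{force}) is the least upper bound, over all overlaps, of the force on a conducting plate of width $L$, whatever the shape of its front edge. Second, for wide plates with straight edges the argument applies at each $k_y$, and $\mathcal E/L$ is the interaction energy per unit area of the planar multilayer. The dielectric formula of Ref.~\cite{Zhang}, with vacuum gaps, is therefore the least upper bound of the true force per unit width. The correction to the ideal-boundary force is nonnegative for $b<0$, where that force vanishes, and nonpositive for every $b>0$.

\subsection{Finite temperature}

At temperature $T$ the frequency integral is replaced by a sum over $\xi_n=2\pi nT$. Equation~(\ref{submod}) holds at each frequency, so the force remains attractive and nondecreasing. Here the $n=0$ term of an energy difference is defined by the limit $\xi\to0$.

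For perfect conductors, Eqs.~(\ref{identity}) and (\ref{dual}) hold at each $p$. The thermal forces then follow from Eqs.~(\ref{energy}) and (\ref{Eb}) by the replacement
\begin{equation}
\frac1{4\pi}\int_0^\infty dp\,p\ \longrightarrow\ T{\sum_{n\ge0}}'\int_{-\infty}^\infty\frac{dk'}{2\pi},\qquad p=(\xi_n^2+k'^2)^{1/2}.
\end{equation}
The edge energy in Eq.~(\ref{betaR}) remains positive, so the edge term weakens the force at every temperature. By Eq.~(\ref{Phi}) below, the remainder is $O(L^{-2}+T/L)$.

For $Td\gg1$ only the $n=0$ term survives. Repeating the step that led to Eq.~(\ref{betaS}) in two dimensions, we find for the symmetric three-plate system
\begin{equation}
F_T=\frac{7\zeta(3)T}{8\pi d^2}L-\frac{2T}{\pi^2d}\int_0^\infty dr\,r^2\Bigg[\sum_{n=1,3,\ldots}\frac1{(r^2+n^2)^{3/2}}\Bigg]^2+O\!\left(\frac TL\right).
\end{equation}
The first term is the classical force of Ref.~\cite{Zhang}.

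The temperature also changes the overlap law. If $b\gg a$ and $b\gg1/T$, the $n=0$ term of the TEM mode dominates, and
\begin{equation}
\frac{F_T^{\rm id}(T)-F_T(b;T)}{L}\simeq\frac T{2\pi}\int_0^\infty\frac{2p\,dp}{e^{2pb}-1}=\frac{\pi T}{24b^2}.
\end{equation}
At room temperature $\hbar c/(k_BT)\simeq7.6~\mu$m, so this law replaces Eq.~(\ref{tail}) at macroscopic overlaps.

\section{Summary}

We have calculated the tangential Casimir force with diffraction at the edges included. For a deeply inserted conducting plate of any width, the force is given exactly by Eq.~(\ref{force}), with closed-form edge terms and an explicit bound on the rest. This corrects the published edge coefficient and rules out the proposed $1/(La)$ term. For wide conducting plates the force is given at any overlap by Eq.~(\ref{Fb}), and its approach to the ideal value is governed by the TEM mode. For dielectrics and conductors of any cross section, the force rises monotonically to its deep-insertion value.

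Some questions remain open. When the width and the overlap are comparable, we have only the inequality~(\ref{monotone}). The constant $c_0$ is given as an integral and bounded, but not evaluated in closed form. We have also not calculated the edge coefficient of a real metal.

\appendix

\section{The determinant for a plate of finite width}
\label{appStrip}

Let $P_\pm$ project $L^2(\mathbb R)$ onto the spaces $\mathcal H_\pm$ of functions supported on $\pm y>0$. Functions of $k$ act as convolutions. Put $\phi=\ln\sigma$ and $\phi_\pm=\ln\sigma_\pm$. The function $\phi$ is negative, smooth and rapidly decreasing, and $\phi_\pm$ maps $\mathcal H_\pm$ into itself. For $0\le t\le1$ define
\[
w_\pm=q_\pm^\nu\sigma_\pm^t,\qquad u=e^{ikL}w_+/w_-=e^{i\theta(k)} .
\]

Let $\Pi_t$ be the orthogonal projector onto the closure $\mathcal S_t$ of $\{w_+\hat f:\ f\in C_c^\infty(0,L)\}$. The determinant $D(t)=\det(\Pi_0\sigma^t\Pi_0)$, taken on $\mathcal S_0$, has $D(0)=1$ and $D(1)=D_\nu$. Since $\Pi_t=\sigma_+^t\Pi_0(\Pi_0\sigma^t\Pi_0)^{-1}\Pi_0\sigma_-^t$, we have
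\begin{equation}
\partial_t\ln D=\Tr(\phi\,\Pi_t).
\label{A1}
\end{equation}
Here $\Tr(\phi X)$ means $-\Tr(|\phi|^{1/2}X|\phi|^{1/2})$. Equation~(\ref{A2}) shows that this trace exists.

A square-integrable $g$ belongs to $\mathcal H_+$ exactly when $g/w_+$ is supported on $y\ge0$. It belongs to $u\mathcal H_-$ exactly when $g/w_+$ is supported on $y\le L$. By dilation and smoothing, $C_c^\infty(0,L)$ is dense among the elements of the Sobolev space $H^{\nu/2}$ supported on $[0,L]$. Hence $\mathcal S_t=\mathcal H_+\cap u\mathcal H_-$, and its orthogonal complement is spanned by $\mathcal H_-$ and $u\mathcal H_+$.

Define $J(g_1,g_2)=g_1+ug_2$ on $\mathcal H_-\oplus\mathcal H_+$. Then
\[
G=J^\dagger J=\begin{pmatrix}1&H\\H^\dagger&1\end{pmatrix},\qquad H=P_-uP_+ .
\]
After the reflection $y\to-y$, $H$ has the real symmetric kernel $h(y+y'+L)$ of Eq.~(\ref{h}), with $\sigma^t$ in place of $\sigma$. The $j$th derivative of $w_+/w_-$ is $O(|k|^{-j})$. So $h$ is smooth and rapidly decreasing away from the origin, and $H$ is of trace class.

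If $g\in\mathcal H_-\cap u\mathcal H_+$, then $w_-g$ is supported both on $y\le0$ and on $y\ge L$, so $g=0$. As $H$ is compact, this gives $\|H\|<1$, and $G$ is invertible. Therefore
\begin{equation}
\Pi_t=1-JG^{-1}J^\dagger=(P_+-uP_+u^*)-J(G^{-1}-1)J^\dagger .
\label{A2}
\end{equation}

The last term of Eq.~(\ref{A2}) is of trace class. In $k$ space the first term has the smooth kernel $\frac i{2\pi}[1-u(k)u^*(k')]/(k-k')$, whose diagonal is $\theta'/2\pi$, with
\[
\theta'=L-\frac{\nu p}{q^2}+2t\int_0^\infty dy\,y\,s(y)\cos ky .
\]
Its contribution to Eq.~(\ref{A1}) is
\begin{equation}
\int\frac{dk}{2\pi}\,\phi\,\theta'=Ls(0)-\nu\ln\sigma_+(ip)+2t\int_0^\infty dy\,y\,s^2 .
\label{A3}
\end{equation}

For the last term, let $\Lambda={\rm diag}(\phi_-,\phi_+)$ on $\mathcal H_-\oplus\mathcal H_+$. From $\partial_tu=(\phi_+-\phi_-)u$ we get $\phi_-J=J\Lambda-\partial_tJ$. Multiplying by $J^\dagger$ and adding the adjoint gives $J^\dagger\phi J=G\Lambda+\Lambda^\dagger G-\partial_tG$. Hence
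\begin{equation}
-\Tr\left[(G^{-1}-1)J^\dagger\phi J\right]=\Tr\left[(G-1)(\Lambda+\Lambda^\dagger)\right]-\Tr\partial_tG+\Tr\left(G^{-1}\partial_tG\right).
\label{A4}
\end{equation}
The first two traces vanish because the operators are off-diagonal. The third is $\partial_t\ln\det(1-H^2)$. Adding Eqs.~(\ref{A3}) and (\ref{A4}) and integrating over $0\le t\le1$ proves Eq.~(\ref{identity}).

\section{The edge sums}
\label{appSums}

Put $X(m,n)=(m^2+n^2)/(m^2-n^2)^3$. We use $(m^2-n^2)^{-1}=[(m-n)^{-1}+(m+n)^{-1}]/(2m)$ and extend the sums over $n$ to negative values. For positive $n\ne m$ this gives
\begin{align}
\text{all }n:&\quad\sum_n\frac1{(m^2-n^2)^2}=\frac{\pi^2}{12m^2}-\frac{11}{16m^4},&\sum_nX(m,n)&=\frac{\pi^2}{24m^2}-\frac5{8m^4},\\
m,n\text{ odd}:&\quad\sum_n\frac1{(m^2-n^2)^2}=\frac{\pi^2}{48m^2}-\frac3{16m^4},&\sum_nX(m,n)&=\frac{\pi^2}{96m^2}-\frac1{8m^4}.
\end{align}

Restrict the double sums first to $m,n\le n_0$. Since $X$ is antisymmetric, the logarithmic part of $\sum U$ equals $4\sum_m\ln m\sum_nX(m,n)$. For $m\le n_0<n$ we have $|X|\le1/[n_0(n-m)^3]$, so completing the inner sum makes an error $O(\ln n_0/n_0)$. Letting $n_0\to\infty$ and adding the diagonal terms, we find
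\begin{align}
\sum_{m,n\ge1}U&=\frac52\zeta'(4)-\frac{\pi^2}6\zeta'(2)-\frac{\pi^2}6\zeta(2)+\frac{37}{24}\zeta(4)=\frac{\pi^4}{36}\left(Z-\frac{23}{60}\right),\\
\sum_{m,n\ \rm odd}U&=\frac12\zeta_o'(4)-\frac{\pi^2}{24}\zeta_o'(2)-\frac{\pi^2}{24}\zeta_o(2)+\frac{13}{24}\zeta_o(4)=\frac{\pi^4}{192}\left(Z+\frac1{12}-\frac4{15}\ln2\right),
\end{align}
where $\zeta_o(z)=(1-2^{-z})\zeta(z)$. These give Eqs.~(\ref{beta3}) and (\ref{beta2}).

\section{The determinant at finite overlap}
\label{appOverlap}

Let $v_b(x)=v(x-b)$ on $x>0$. The kernel of $V_b^2$ is $\int_{-b}^\infty dz\,v(x+z)v(x'+z)$, so $\partial_bV_b^2=|v_b\rangle\langle v_b|$. Shifting the variable by $b$, we obtain
\begin{equation}
-\partial_b\ln\det(1-V_b^2)=\langle v_b,(1-V_b^2)^{-1}v_b\rangle=\langle v,Q(QMQ)^{-1}Qv\rangle .
\label{C1}
\end{equation}
Here $Q$ projects onto $x>-b$, $M=1-r^*P_-r$, and $\hat v=r^*$. The operator $M$ is strictly positive because $\sup|r|<1$. With $Q'=1-Q$ and $g=M^{-1}v$, block inversion turns the right side of Eq.~(\ref{C1}) into
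\begin{equation}
\langle v,g\rangle-\langle g,Q'(Q'M^{-1}Q')^{-1}Q'g\rangle .
\label{C2}
\end{equation}

On $\mathcal H_-$ the inverse of $P_-\sigma P_-$ is $\sigma_-^{-1}P_-\sigma_+^{-1}$. Using $|r|^2=1-\sigma$, we get
\begin{equation}
M^{-1}=1+r^*\sigma_-^{-1}P_-\sigma_+^{-1}r=\sigma_+^{-1}\tilde M\sigma_-^{-1},\qquad\tilde M=1-\tilde rP_+\tilde r^* .
\label{C3}
\end{equation}
Moreover, $P_-(\sigma_+^{-1}|r|^2)=P_-(\sigma_+^{-1}-\sigma_-)=1-\sigma_-$. It follows that $\hat g=r^*/\sigma_-$, and so $\sigma_+\hat g=\tilde r$.

The first term of Eq.~(\ref{C2}) is $\int\frac{dk}{2\pi}(\sigma_-^{-1}-\sigma_+)$. The integrand is absolutely integrable, so its inverse Fourier transform is continuous. For $x>0$ this transform equals that of $1-\sigma_+$, which tends to $-s(0)$ as $x\to0^+$. Thus $\langle v,g\rangle=-s(0)$.

The operators $\sigma_-^{\pm1}$ preserve the range of $Q'$. By Eq.~(\ref{C3}), therefore,
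\[
Q'(Q'M^{-1}Q')^{-1}Q'=\sigma_-Q'(Q'\tilde MQ')^{-1}Q'\sigma_+ .
\]
Under the change of variable $x\to-b-x$, the operator $Q'\tilde MQ'$ becomes $1-\tilde V_b^2$, and $Q'\sigma_+g$ becomes $\tilde v_b(x)=\tilde v(x+b)$. Since $\partial_b\tilde V_b^2=-|\tilde v_b\rangle\langle\tilde v_b|$, we have
\[
\langle g,Q'(Q'M^{-1}Q')^{-1}Q'g\rangle=\langle\tilde v_b,(1-\tilde V_b^2)^{-1}\tilde v_b\rangle=\partial_b\ln\det(1-\tilde V_b^2).
\]
This proves Eq.~(\ref{dual}).

\section{The remainders}
\label{appEst}

\subsection{The reflection coefficients}

For $\kappa>0$, Eq.~(\ref{factors}) gives $\ln\sigma_+(i\kappa)=\int\frac{dk}{2\pi}\,\kappa\ln\sigma/(k^2+\kappa^2)$. We insert the bound $\sigma\le\min(1,2qaa'/d)$, and for $\kappa=p$ we substitute $k=p\tan\vartheta$. This gives
\begin{equation}
\sigma_+(i\kappa)^2\le\min\left\{1,\ 2(p+\kappa)\frac{aa'}d\right\},\qquad\sigma_+(ip)^2=\frac{4paa'}d\,\eta(p).
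\label{D1}
\end{equation}
In particular $\eta\le1$, and also $\rho\le1$.

To expand $\rho$, use the Mellin representation
\[
\ln[2x\rho(x)]=-\int_{1-i\infty}^{1+i\infty}\frac{dz}{2\pi i}\,\Gamma(z)\zeta(z+1)\frac{\Gamma(\frac{z+1}2)}{\sqrt\pi\,\Gamma(\frac z2+1)}\,x^{-z}.
\]
The integrand has double poles at $z=0$ and $z=-1$, no pole at $z=-2$, and a simple pole at $z=-3$. Hence
\begin{equation}
\ln\rho(x)=-\frac x\pi\left(\ln\frac{4\pi}x+1-\gamma\right)+O(x^3),
\label{D2}
\end{equation}
where $\gamma$ is Euler's constant. This is the known end correction of an open parallel-plate waveguide~\cite{Noble}. For finite $a'$ the terms $p\ln p$ cancel in $\ln\eta$, and
\begin{equation}
\ln\eta=-2p\ell+O(p^3d^3),\qquad\ell=\frac1\pi\left(a\ln\frac da+a'\ln\frac d{a'}\right).
\label{D3}
\end{equation}

\subsection{Finite width}

The integrand of Eq.~(\ref{h}) is $e^{iky}(p-ik)^\nu\sigma_+^2(\coth qa+\coth qa')/(2q^\nu)$. Closing the contour in the upper half-plane, we find for $y>0$
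\begin{equation}
h(y)=\nu\sum_{g=a,a'}{\sum_{n\ge0}}'\,\frac{\kappa+\nu p}{2g\kappa}\,\sigma_+(i\kappa)^2e^{-\kappa y},\qquad\kappa=\sqrt{p^2+k_z^2},\quad k_z=\frac{n\pi}g .
\label{D4}
\end{equation}
For an infinite gap, the branch cut replaces $g^{-1}\sum_n'$ by $\int_0^\infty dk_z/\pi$. The operator $H_{0\nu}$ corresponds to two infinite gaps.

Thus $\nu H_\nu$ is a sum of positive rank-one operators, all with $\kappa\ge p$. For $0<L'<L$ this implies $0\le\nu H_\nu(L)\le e^{-p(L-L')}\nu H_\nu(L')$. Since $\|H_\nu(L')\|\le1$, we obtain $0\le\nu H_\nu\le e^{-pL}$.

The $n=0$ terms occur only for $\nu=+1$. By Eq.~(\ref{D1}) they form a rank-one operator with eigenvalue $\lambda=\eta e^{-pL}$. The remaining terms of $\nu H_\nu$, summed over $\nu$, have the trace
\begin{equation}
\tau=\sum_g\sum_{n\ge1}\frac{\sigma_+(i\kappa)^2e^{-\kappa L}}{2g\kappa}\le\frac1\pi\int_0^\infty dk_z\frac{e^{-\kappa L}}\kappa=\frac{K_0(pL)}\pi ,
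\end{equation}
where $K_0$ is the modified Bessel function. Put $x=pL$. The convexity of $-\ln(1-z^2)$ on $0\le z\le e^{-x}$ gives
\begin{equation}
0<-\sum_\nu\ln\det(1-H_\nu^2)\le-\left[1+\frac{e^xK_0(x)}\pi\right]\ln(1-e^{-2x}).
\label{Phi}
\end{equation}
For $H_{0\nu}$ the term $1$ in the bracket is absent. Using $e^xK_0(x)\le\sqrt{\pi/(2x)}$ and integrating term by term proves Eq.~(\ref{bounds}).

Adding a positive operator can only raise the eigenvalues. Also, the slope of $-\ln(1-z^2)$ on $0\le z\le e^{-x}$ is at most $1/\sinh x$. Therefore
\begin{equation}
0\le\ln(1-\lambda^2)-\sum_\nu\ln\det(1-H_\nu^2)\le\frac{\tau}{\sinh pL}.
\end{equation}

For finite gaps $\tau=O(e^{-\pi L/d})$, uniformly in $p$. Equation~(\ref{D3}) then gives $R=\zeta(3)/[16\pi(L+2\ell)^2]+O(d^3/L^5)$, which is Eq.~(\ref{F3}) when $a=a'$.

For $a'=\infty$, Eq.~(\ref{D1}) bounds the continuum part of $\tau$ by $2apK_1(pL)/\pi$. Its contribution to $R$ is $O(a/L^3)$. Inserting Eq.~(\ref{D2}) in $\lambda$ then gives Eq.~(\ref{F2}).

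\subsection{Finite overlap}

Write $\tilde V_b=\lambda|e\rangle\langle e|+V'$, where $e(x)=\sqrt{2p}\,e^{-px}$ and $V'$ contains the terms $n\ge1$ of Eq.~(\ref{modes}). We apply Eq.~(\ref{D1}) to $\sigma$ and to $m\sigma=1-e^{-2qa}$. It gives $\lambda^2=\eta(p)\rho(2pa)e^{-2pb}$ for $\nu=+1$, while $\lambda=0$ for $\nu=-1$. It also shows that the coefficients in Eq.~(\ref{modes}) are at most $\sqrt2/a$ in magnitude.

For complex $b$ with ${\rm Re}\,b\ge a$, put
\[
\varepsilon=\sum_{n\ge1}\frac{e^{-\kappa_n{\rm Re}\,b}}{a\kappa_n}\le0.015\,e^{-\kappa_1({\rm Re}\,b-a)} .
\]
Estimating term by term, the trace norm of $V'$ is at most $\varepsilon$, and
\[
|\langle e,V'e\rangle|\le\frac{3p\varepsilon}{\kappa_1},\qquad\|V'e\|^2,\ \|V'^\dagger e\|^2\le\frac{2p\varepsilon^2}{\kappa_1}.
\]
Hence $|\langle e,(1\pm V')^{-1}e\rangle-1|\le4p\varepsilon/\kappa_1$. On the other hand, $|1\pm\lambda|\ge1-e^{-pa}\ge p/(2\kappa_1)$. The identity
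\[
\det(1\pm\tilde V_b)=\det(1\pm V')\left[1\pm\lambda\langle e,(1\pm V')^{-1}e\rangle\right]
\]
then gives $\ln\det(1-\tilde V_b^2)=\ln(1-\lambda^2)+O(\varepsilon)$, uniformly in $p$.

For real $b\ge2a$, Cauchy's estimate on a circle of radius $1/\kappa_1$ bounds the derivative of the error by $O(\kappa_1e^{-\kappa_1(b-a)})$. Integration over $p$ gives Eq.~(\ref{TEM}). Finally, Eqs.~(\ref{D2}) and (\ref{D3}) give, for $pa\le1$,
\[
\ln[\eta(p)\rho(2pa)]=\frac{2(3-N)pa}{\pi}\ln(pa)+O(pa).
\]
The region $pa>1$ contributes an exponentially small amount, and Eq.~(\ref{tail}) follows.

\end{document}
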